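\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fh}{\mathfrak h}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Law}{Law}

\title[FitzHugh-Nagumo networks with arbitrary connectivity]{Concentration phenomena and macroscopic limits in FitzHugh-Nagumo networks with arbitrary connectivity}
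\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider noisy FitzHugh-Nagumo neurons coupled through an arbitrary symmetric matrix of conductances, with no assumption on its density, its size or its scaling. We prove that the voltage of each neuron has a variance comparable to its input resistance, and that it is Gaussian up to an error of the same order in Wasserstein distance. The constants do not depend on the network.

We also determine, up to such constants, the error of the reaction-diffusion approximation and of the mean-field approximation. This gives a necessary and sufficient condition for each of them, and we classify all the resulting limit equations. Finally, a sequence of networks converges to the FitzHugh-Nagumo reaction-diffusion system if and only if its random walk obeys a central limit theorem. In particular, this system is derived directly from sparse random networks, down to the percolation threshold.
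\end{abstract}

\maketitle

\noindent\textit{Keywords:} FitzHugh-Nagumo system; mean-field limit; Wasserstein distance; electrical networks.

\noindent\textit{2020 MSC:} 35K57; 35Q92; 60K35; 60H07.

\section{Introduction}

\subsection{Physical model and motivations}
In the FitzHugh-Nagumo model, the state $u=(v,w)$ of a neuron consists of a voltage $v$ and an adaptation variable $w$. Two neurons joined by an electrical synapse exchange a current given by Ohm's law. A noisy network, indexed by a set $I$ with $n$ elements, is thus governed by
\begin{equation}\label{micro}
\left\{
\begin{aligned}
\mathrm d v_i&=\Big(N(v_i)-w_i-\sum_{j\in I}\Phi_{ij}\,(v_i-v_j)\Big)\dd t+\sqrt2\dd B_i,\\
\mathrm d w_i&=A(v_i,w_i)\dd t .
\end{aligned}
\right.
\end{equation}
Here the $B_i$ are independent Brownian motions, $A(v,w)=av-bw+c$ with $b>0$, and typically $N(v)=v-v^3$. The conductances satisfy $\Phi_{ij}=\Phi_{ji}\ge0$ and $\Phi_{ii}=0$.

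On large scales, an excitable tissue is instead described by a deterministic reaction-diffusion system
\begin{equation}\label{RD}
\partial_tV=\cD V+N(V)-W,\qquad \partial_tW=A(V,W),
\end{equation}
where $\cD$ is a local or nonlocal diffusion operator. The kinetic approach connects the two descriptions in two stages. One first lets $n\to\infty$ with conductances of order $1/n$, and obtains a mesoscopic equation \cite{BFFT,Cr1}. One then multiplies the short-range coupling by $1/\eps$ and lets $\eps\to0$ \cite{CFF,Cr2,BF}. For this second stage, Blaustein and Filbet \cite{BF} showed that the voltage distribution is, up to an error $O(\eps)$ in Wasserstein distance, a Gaussian of width $\sqrt\eps$ centred at the macroscopic voltage.

The first stage requires each neuron to have very many weak junctions, and it is taken at fixed $\eps$. It gives no information on a network in which each cell has a few strong junctions. In this article we work with \eqref{micro} itself, for an arbitrary matrix $\Phi$, and answer three questions. Which networks have a macroscopic or a mesoscopic description? How large is the error? Which equations can arise in the limit?

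\subsection{Formal derivation}
We introduce the total conductance of a neuron, the Laplacian of the network and its semigroup,
\[
\kappa_i=\sum_j\Phi_{ij},\qquad (Lf)_i=\sum_j\Phi_{ij}(f_i-f_j),\qquad P_t=e^{-tL}.
\]
The matrix $P_t$ is symmetric and stochastic. It is the transition matrix of the walk that jumps from $i$ to $j$ at rate $\Phi_{ij}$. By Duhamel's formula,
\begin{equation}\label{duhamel}
v(t)=P_tv(0)+\int_0^tP_{t-s}\Big(\big(N(v)-w\big)\dd s+\sqrt2\dd B\Big).
\end{equation}
We compare \eqref{micro} with two simpler systems having the same initial data. The \emph{macroscopic} one, for $\cU=(\cV,\cW)$, has no noise:
\begin{equation}\label{macro}
\cV'=-L\cV+N(\cV)-\cW,\qquad \cW'=A(\cV,\cW).
\end{equation}
In the \emph{mesoscopic}, or mean-field, one, a neuron sees only the mean voltage of the others:
\begin{equation}\label{meso}
\mathrm d\bar v_i=\Big(N(\bar v_i)-\bar w_i-\sum_j\Phi_{ij}(\bar v_i-\E\bar v_j)\Big)\dd t+\sqrt2\dd B_i,
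\qquad \mathrm d\bar w_i=A(\bar v_i,\bar w_i)\dd t .
\end{equation}
The processes $\bar u_i=(\bar v_i,\bar w_i)$ are independent, and their laws solve a discrete version of the kinetic equation of \cite{BF}.

If the term $N(v)-w$ is dropped from \eqref{duhamel}, then $v(t)$ is Gaussian with covariance $\int_0^{2t}P_s\dd s$. So one expects \eqref{macro} to be accurate when the walk spends little time at its starting point. Likewise, \eqref{meso} should be accurate when the weights $P_s(i,j)$, $j\neq i$, are small in $\ell^2$.

\subsection{Introduction of electrical quantities}
These observations lead us to define
\[
G=(1+L)^{-1}=\int_0^\infty e^{-t}P_t\dd t,\qquad r_i=G_{ii},\qquad
\gamma_i=\int_0^1\sum_{j\ne i}P_t(i,j)^2\dd t .
\]
Connect each neuron to the ground by a unit conductance and inject a unit current at $i$. Then $G_{ij}$ is the voltage at $j$, and $r_i$ is the \emph{input resistance} of $i$. The number $\gamma_i$ measures the noise that $i$ receives from other neurons. Both $r_i$ and $\gamma_i$ lie in $[0,1]$. We shall see that they control the nonlinear system from above and from below, and that $r_i$ takes over the role of $\eps$.

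Let us place this among earlier results. The strong coupling limit of the mesoscopic equation is studied in \cite{QT,BF,Bl,BB}, always after the limit $n\to\infty$. Continuum limits of particular noiseless networks are derived in \cite{CC}. The reduction of noise by electrical coupling, and its relation to the spectrum of $L$, are analysed in \cite{Me,MZ,TSP}.

For general weights, Jabin, Poyato and Soler \cite{JPS} obtain a mean-field limit when the row and column sums are bounded and the largest weight tends to zero. Lacker, Yeung and Zhou \cite{LYZ} prove sharp entropy estimates for the approximation \eqref{meso}, again with bounded row sums. Sparse networks with conductances of order one have limits of another kind \cite{LRW}. These three works allow nonlinear interactions, which we do not. On the other hand, they do not reach the strong coupling regime, where $\kappa_i\to\infty$ and the local system \eqref{RD} appears. We need no hypothesis on the size of $\Phi$, and our conditions are necessary as well as sufficient.

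Several of our tools are borrowed. The Gaussian approximation uses the idea of second order Poincar\'e inequalities \cite{Ch,NP} and a transport inequality from \cite{LNP}. The construction of limits is inspired by action convergence \cite{BS} and by the compactness theory of Dirichlet forms \cite{Mo,KS}. Deducing a hydrodynamic limit from a central limit theorem for one walk is a known strategy for exclusion processes \cite{Fa,RSS}.

Section \ref{sec:2} contains the assumptions and the main results. Section \ref{sec:3} gathers estimates that are uniform over all networks, and Sections \ref{sec:4}--\ref{sec:6} contain the proofs. The appendices treat an auxiliary equation and the application to percolation.

\section{Mathematical setting \& main results}\label{sec:2}

\subsection{Mathematical setting}
We assume that $N\in\mathscr C^2(\R)$ and that, for some $\Lambda,p\ge0$,
\begin{equation}\label{hypN}
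N'(v)\le\Lambda,\qquad |N''(v)|\le\Lambda(1+|v|^p),\qquad v\in\R .
\end{equation}
A \emph{network} consists of a finite set $I$, conductances $\Phi$, and deterministic initial data with $|u_i(0)|\le R$. Bounded random data, independent of the noise, are covered by conditioning. The data need not be regular or concentrated. We write $\av f=\frac1n\sum_if_i$.

We fix $0<t_0<T$. \textbf{All constants $C$ depend only on $N$, $A$, $R$, $t_0$ and $T$, and never on the network.}

For $S\subset I$ and $i\in S$, we set
\[
|S|_\Phi=\#S+\sum_{j\in S,\ l\notin S}\Phi_{jl},\qquad \Phi(i,S)=\sum_{j\in S}\Phi_{ij}.
\]
Thus $|S|_\Phi$ is bounded when $S$ is a small group of neurons with a bounded conductance to the rest of the network.

We now describe the possible limits. Neurons are given positions $x_i$ in a fixed compact set $K\subset\R^d$.

\begin{definition}\label{def:medium}
A \emph{medium} $\fM$ consists of
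\begin{enumerate}
\item a probability space $(X,m)$ with $L^2(m)$ separable, a position map $\pi:X\to K$, and initial data $u^0=(v^0,w^0)$ with $|u^0|\le R$, both measurable;
\item a semigroup $(P_t)_{t>0}$ of self-adjoint contractions of $L^2(m)$, strongly continuous on $(0,\infty)$, with $P_t1=1$;
\item a measurable function $\kappa:X\to[0,\infty]$ such that
\begin{equation}\label{compat}
P_tf\ge e^{-t\kappa}f\qquad\text{for all } t>0\text{ and all } f\ge0 .
\end{equation}
\end{enumerate}
\end{definition}

A network is a medium, with $X=I$, the uniform measure, and $\kappa=(\kappa_i)$. To every medium we associate the system
\begin{equation}\label{lim1}
\cV(t)=P_tv^0+\int_0^tP_{t-s}\big(\E N(\cV+\tilde v)-\cW\big)(s)\dd s,\qquad
\partial_t\cW=A(\cV,\cW),\quad \cW(0)=w^0 .
\end{equation}
At each point $x\in X$, the fluctuation $\tilde u=(\tilde v,\tilde w)$ starts from $0$ and solves
\begin{equation}\label{lim2}
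\mathrm d\tilde v=\big(N(\cV+\tilde v)-\E N(\cV+\tilde v)-\tilde w-\kappa\tilde v\big)\dd t+\sqrt2\dd B,\qquad
\mathrm d\tilde w=(a\tilde v-b\tilde w)\dd t ,
\end{equation}
with the convention that $\tilde u=0$ if $\kappa(x)=\infty$. We consider solutions for which $\cV$ and each moment of $\tilde u$ are bounded on $[0,T]\times X$. We set
\[
\mu_{t,x}=\Law\big((\cV,\cW)(t,x)+\tilde u(t,x)\big),\qquad
f^{\fM}_t=\int_X\delta_{\pi(x)}\otimes\mu_{t,x}\,m(\mathrm dx).
\]
For a network, \eqref{lim1}--\eqref{lim2} is the decomposition of \eqref{meso} into mean and fluctuation.

In general, write $\cD$ for the generator of $P_t$. Where $\kappa=\infty$, the law $\mu$ is a Dirac mass and \eqref{lim1} is the mild form of \eqref{RD}. Where $\kappa<\infty$, the law $\mu$ formally solves the kinetic equation
\[
\partial_t\mu+\partial_v\big[(N(v)-w+\cD\cV)\mu\big]+\partial_w[A\mu]-\partial_v^2\mu
=\kappa\,\partial_v\big[(v-\cV)\mu\big].
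\]
We do not require $P_t\to\mathrm{Id}$ as $t\to0$. This allows for an initial layer in which the voltages of strongly coupled neurons are averaged, as happens in \cite{BF}.

\subsection{Main results}
The first theorem describes every neuron of every network. We denote by $W_2$ the quadratic Wasserstein distance and by $\mathcal N$ the Gaussian law.

\begin{theorem}[Concentration profile]\label{th:1}
Assume \eqref{hypN}. For every network, all $i,j\in I$ and all $t\in[t_0,T]$,
\begin{gather}
C^{-1}r_i\le\Var v_i(t)\le C\,r_i,\qquad
\big|\Cov(v_i(t),v_j(t))-G_{ij}\big|\le C\,(G^2)_{ij},\label{var}\\
\big|\E u_i(t)-\cU_i(t)\big|\le C\sum_lG_{il}\,r_l,\label{bias}\\
W_2\Big(\Law v_i(t),\ \mathcal N\big(\E v_i(t),\Var v_i(t)\big)\Big)\le C\,r_i .\label{gauss}
\end{gather}
\end{theorem}

The profile has width $\sqrt{r_i}$ and the error in \eqref{gauss} is of order $r_i$. Nothing is assumed on the neighbours of $i$, which may be far from concentrated. The second theorem gives the exact order of both approximations.

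\begin{theorem}[Macroscopic and mesoscopic errors]\label{th:2}
Assume \eqref{hypN}. For every network and all $t\in[t_0,T]$,
\begin{align}
C^{-1}\av r&\le\av{\E|u(t)-\cU(t)|^2}\le C\av r,\label{errmac}\\
C^{-1}\av\gamma&\le\av{\E|u(t)-\bar u(t)|^2}\le C\av\gamma .\label{errmes}
\end{align}
No other approximation of the same kind does better: $\E|v_i(t)-Y|^2$ is at least $r_i/C$ for every constant $Y$, and at least $\gamma_i/C$ for every random variable $Y$ that depends only on $B_i$.
\end{theorem}

Both conditions can be read on the graph.

\begin{corollary}\label{cor:cuts}
Consider a sequence of networks and a time $t>0$.
\begin{enumerate}
\item The macroscopic error in \eqref{errmac} tends to zero if and only if, for every $k$, the proportion of neurons lying in a set $S$ with $|S|_\Phi\le k$ tends to zero.
\item The mesoscopic error in \eqref{errmes} tends to zero if and only if, for every $k$, the proportion of neurons $i$ lying in a set $S$ with $|S|_\Phi\le k$ and $\Phi(i,S)\ge1/k$ tends to zero.
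\end{enumerate}
\end{corollary}

\begin{proof}
Since $r_i$ and $\gamma_i$ lie in $[0,1]$, this follows from Theorem \ref{th:2} and from \eqref{cuts} below.
\end{proof}

Proposition \ref{prop:cuts} makes these statements quantitative. Here are three examples.
\begin{itemize}
\item One always has $\gamma_i\le C\max_j\Phi_{ij}/(1+\kappa_i)$. So the mean-field approximation holds when the largest weight tends to zero, with no bound on the row sums.
\item Split the neurons into groups of size $n_0\ge2$, with $\Phi_{ij}=1/(\eps n_0)$ inside a group and $\Phi_{ij}=O(1/n)$ otherwise. This is the regime of \cite{BF}. Then $r_i=O(\eps+1/n_0)$ and $\gamma_i=O(1/n_0)$. The rate $\eps$ thus holds for the network itself, and the two limits may be taken in any order.
\item On any connected network whose nonzero conductances are at least $1/\eps$, one has $r_i\le3\max(\eps^{1/2},n^{-1/2})$. The power $\eps^{1/2}$ is attained by a long ring. No density is needed for concentration.
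\end{itemize}

The third theorem lists the limits.

\begin{theorem}[Classification of the limits]\label{th:3}
Assume \eqref{hypN}.
\begin{enumerate}
\item For every medium, the system \eqref{lim1}--\eqref{lim2} has a unique solution on $[0,T]$.
\item Every sequence of networks with $n\to\infty$ and $\av\gamma\to0$ has a subsequence for which there is a medium $\fM$ such that, for every $t\in(0,T]$,
\[
\frac1n\sum_i\delta_{(x_i,u_i(t))}\longrightarrow f^\fM_t\qquad\text{weakly, in probability.}
\]
Moreover $\av r\to\int_X(1+\kappa)^{-1}\dd m$ along this subsequence.
\item Conversely, every medium is obtained in this way.
\end{enumerate}
\end{theorem}

Since $\gamma_i\le Cr_i$, the theorem applies whenever $\av r\to0$, and then $\kappa=\infty$ almost everywhere. In that case \eqref{compat} only says that $P_t$ preserves positivity. The macroscopic limits are therefore exactly the systems \eqref{RD} in which $\cD$ generates a symmetric Markov semigroup.

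Finally, we determine when the limit is the classical system. Let the positions $x_i$ lie in the torus $\T^d=\R^d/\mathbb Z^d$, and let $\cD=\operatorname{div}(\mathsf S\nabla\,\cdot)$ with $\mathsf S$ a constant symmetric positive definite matrix. Functions on $\T^d$ are restricted to a network by evaluation at the $x_i$. For continuous data, \eqref{RD} has a unique global continuous mild solution $U=(V,W)$, by \eqref{hypN} and the maximum principle.

\begin{theorem}[Reaction-diffusion limit]\label{th:4}
Assume \eqref{hypN}. For any sequence of networks, the following are equivalent.
\begin{enumerate}
\item[(a)] For all $\varphi\in\mathscr C^0(\T^d)$ and $t>0$, $\av{|P_t\varphi-e^{t\cD}\varphi|^2}\to0$.
\item[(b)] For all $U(0)\in\mathscr C^0(\T^d,\R^2)$ and $t>0$, the solution of \eqref{micro} with $u_i(0)=U(0,x_i)$ satisfies $\av{\E|u(t)-U(t)|^2}\to0$.
\end{enumerate}
\end{theorem}

Condition (a) is a central limit theorem for the walk, from most starting points. It holds for very sparse networks. Let $d\ge2$, and put i.i.d.\ weights $\omega_e\in[0,\infty)$ on the nearest-neighbour edges of $(\mathbb Z/\ell\mathbb Z)^d$. Let $I_\ell$ be the set of sites whose cluster, for the edges with $\omega_e>0$, has at least $\sqrt\ell$ sites. Set $x_i=i/\ell$ and $\Phi_e=\ell^2\omega_e$.

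\begin{corollary}\label{cor:perco}
If $\mathbb P(\omega_e>0)$ exceeds the bond percolation threshold of $\mathbb Z^d$, there is a constant $\sigma_*>0$ such that (b) holds with $\cD=\sigma_*\Delta$, in probability with respect to $\omega$, as $\ell\to\infty$.
\end{corollary}

Here each neuron has at most $2d$ neighbours, and no moment of $\omega_e$ is required. The proof is in Appendix \ref{app:B}.

Let us outline the main argument. The sensitivity of a voltage to the noise is bounded, entry by entry, by a deterministic kernel built from $P_t$, and is close to $P_t$ over short times (Proposition \ref{prop:H}). The Gaussian Poincar\'e inequality then gives the upper bounds, and the first Wiener chaos gives the lower bounds. The profile comes from the second derivative with respect to the noise, together with the maximum principle $G_{ij}\le r_i$. The matrix $L$, which may be huge, is never estimated directly.

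\section{A priori estimates}\label{sec:3}

From now on, inequalities, absolute values and products of vectors are understood entry by entry, as are inequalities and absolute values of matrices.

\begin{proposition}[Moments]\label{prop:mom}
For every $q\ge1$ there is a constant $C_q$, independent of the network, such that
\[
\E|u_i(t)|^q+\E|\bar u_i(t)|^q+|\cU_i(t)|^q\le C_q,\qquad i\in I,\ t\in[0,T].
\]
\end{proposition}

\begin{proof}
For a fixed network the drifts are one-sided Lipschitz, so the three systems are well posed and have finite moments. For \eqref{meso}, one first freezes the functions $\E\bar v_j$ and then takes a fixed point.

Let $k\ge1$ be an integer, $y_i=\E v_i^{2k}$ and $z_i=\E w_i^{2k}$. By convexity, $2k\,v_i^{2k-1}(v_j-v_i)\le v_j^{2k}-v_i^{2k}$. Moreover $vN(v)\le C(1+v^2)$. It\^o's formula then gives
\[
y'\le-Ly+C_k(1+y+z),\qquad z'\le C_k(1+y+z).
\]
As $P_t$ is stochastic, Duhamel's formula and Gronwall's lemma bound $\max_i(y_i+z_i)$. The same inequalities hold for \eqref{macro}, and for \eqref{meso} because $(\E\bar v_j)^{2k}\le\E\bar v_j^{2k}$.
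\end{proof}

We set
\[
Q_t=\int_0^tP_s\dd s,\qquad \Gamma_t=P_t+Q_t .
\]
For $s,t\le T$ we have $P_sQ_t\le Q_{s+t}$ and $Q_sQ_t\le TQ_{s+t}$. Hence
\begin{equation}\label{Gamma}
\Gamma_s\Gamma_t\le C\,\Gamma_{s+t},\qquad \int_0^{2T}\Gamma_s\dd s\le C\,G,\qquad G_{ij}\le r_i .
\end{equation}
The last inequality is the maximum principle for the equation $(1+L)G_{i\cdot}=\delta_i$.

Let $\alpha:[0,T]\to\R^I$ be continuous with $\alpha\le\Lambda$, and consider
\begin{equation}\label{lin}
y'=-Ly+\alpha y-z+g,\qquad z'=ay-bz .
\end{equation}
Let $H(t,s)$ be the matrix mapping $y(s)$ to $y(t)$ when $g=0$ and $z(s)=0$. If $z(0)=0$, then $y(t)=H(t,0)y(0)+\int_0^tH(t,s)g(s)\dd s$.

\begin{proposition}[Linearized dynamics]\label{prop:H}
For $0\le s\le t\le T$ and $\sigma=t-s$,
\begin{equation}\label{H1}
|H(t,s)|\le C\,\Gamma_\sigma .
\end{equation}
If $\alpha$ is random and $\E\,\alpha_j(t)^2\le C$ for all $j$ and $t$, then
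\begin{equation}\label{H2}
\big\|H(t,s)_{ij}-P_\sigma(i,j)\big\|_{L^2(\Omega)}\le C\,\sigma\,\Gamma_\sigma(i,j).
\end{equation}
\end{proposition}

\begin{proof}
Let $Z(t,s)$ be the propagator of $y'=-Ly+\alpha y$. By the Feynman--Kac formula for the walk $\xi$ started at $i$,
\[
Z(t,s)_{ij}=\mathbf E_i\Big[\exp\Big(\int_0^\sigma\alpha_{\xi_\rho}(t-\rho)\dd\rho\Big)\,\mathbf 1_{\xi_\sigma=j}\Big].
\]
Thus $0\le Z(t,s)\le e^{\Lambda\sigma}P_\sigma$. Since $|e^x-1|\le e^{\Lambda T}|x|$ for $x\le\Lambda T$, Minkowski's inequality also gives \eqref{H2} with $Z$ in place of $H$.

Eliminating $z$, we find
\[
H(t,s)=Z(t,s)-a\iint_{s<\rho<\rho'<t}e^{-b(\rho'-\rho)}\,Z(t,\rho')H(\rho,s)\dd\rho\dd\rho' .
\]
We iterate this identity. The term of order $k\ge1$ is an integral of a product of $k+1$ propagators $Z$, over time intervals separated by $k$ gaps. If the total length of these intervals is $\rho$, the product is at most $e^{\Lambda T}P_\rho$. So this term is bounded by
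\[
e^{\Lambda T}|a|^k\int_0^\sigma\frac{\rho^k}{k!}\,\frac{(\sigma-\rho)^{k-1}}{(k-1)!}\,P_\rho\dd\rho .
\]
Summing over $k$ gives $|H-Z|\le C\sigma Q_\sigma$, and both estimates follow.
\end{proof}

Next, let $\varrho_i(t)=\big(\sum_{j\ne i}P_t(i,j)^2\big)^{1/2}$, so that $\gamma_i=\int_0^1\varrho_i^2$.

\begin{lemma}\label{lem:sub}
For each $\tau>0$, the integral $\int_0^\tau\varrho_i^2$ is comparable to $\gamma_i$, with constants depending only on $\tau$. Moreover $G_{ij}\le C\sqrt{\gamma_i}$ for $j\neq i$.
\end{lemma}

\begin{proof}
Write $P_t(i,\cdot)=P_t(i,i)\delta_i+h$, where $\|h\|_{\ell^2}=\varrho_i(t)$. Applying the $\ell^2$ contraction $P_s$ gives
\[
\varrho_i(t+s)\le\varrho_i(t)+\varrho_i(s).
\]
It follows that $\varrho_i(\tau)\le\frac2\tau\int_0^\tau\varrho_i$ and $\varrho_i(k\tau+s)\le k\varrho_i(\tau)+\varrho_i(s)$. Hence, for every integer $k\ge0$,
\[
\|\varrho_i\|_{L^2(k\tau,(k+1)\tau)}\le(2k+1)\,\|\varrho_i\|_{L^2(0,\tau)} .
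\]
This proves the first claim. The second follows because $G_{ij}\le\int_0^\infty e^{-t}\varrho_i(t)\dd t$.
\end{proof}

We now relate $r_i$ and $\gamma_i$ to the geometry. With the convention $1/0=\infty$, set
\[
\beta_i=r_i-\frac1{1+\kappa_i},\qquad \chi_i=\min_{S\ni i}|S|_\Phi,\qquad
\chi_i^*=\min_{S\ni i}\Big(|S|_\Phi+\frac1{\Phi(i,S)}\Big).
\]

\begin{proposition}[Resistances and cuts]\label{prop:cuts}
For every network and every $i$,
\begin{gather}
C^{-1}\gamma_i\le\beta_i\le\min\Big(C\sqrt{\gamma_i},\ \frac{\max_j\Phi_{ij}}{1+\kappa_i}\Big),\label{beta}\\
\chi_i^{-1}\le r_i\le3\,\chi_i^{-1/2},\qquad C^{-1}(\chi_i^*)^{-8}\le\gamma_i\le C\,(\chi_i^*)^{-1/2}.\label{cuts}
\end{gather}
\end{proposition}

\begin{proof}
The identity $(1+L)G=\mathrm{Id}$ reads
\begin{equation}\label{Geq}
(1+\kappa_i)\,\beta_i=\sum_l\Phi_{il}G_{li},\qquad
(1+\kappa_i)\,G_{ij}=\sum_l\Phi_{il}G_{lj}\quad(j\ne i).
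\end{equation}
The first relation gives the upper bounds in \eqref{beta}, by Lemma \ref{lem:sub} and because $\sum_lG_{li}=1$. Since $P_t(i,i)\ge e^{-t\kappa_i}$, we have
\[
\varrho_i(t)^2=P_{2t}(i,i)-P_t(i,i)^2\le P_{2t}(i,i)-e^{-2t\kappa_i}.
\]
As $\beta_i=\int_0^\infty e^{-t}(P_t(i,i)-e^{-t\kappa_i})\dd t$, the lower bound in \eqref{beta} follows.

We turn to \eqref{cuts}. We have $|S|_\Phi=\mathbf 1_S\cdot(1+L)\mathbf 1_S$. For $i\in S$, the Cauchy--Schwarz inequality therefore gives $1=(\delta_i\cdot\mathbf 1_S)^2\le r_i|S|_\Phi$, that is, $r_i\ge1/\chi_i$.

Conversely, let $f=G_{i\cdot}$ and $0<\eta\le r_i$. We claim that
\begin{equation}\label{level}
\text{there is a set } S\supset\{f\ge\eta\}\text{ with }|S|_\Phi\le8/\eta^2 .
\end{equation}
Since $\sum_jf_j=1$, fewer than $2/\eta$ values of $f$ exceed $\eta/2$. So $(\eta/2,\eta)$ contains an interval $(\lambda_-,\lambda_+)$ of length at least $\eta^2/6$ in which $f$ takes no value. Let $S=\{f\ge\lambda_+\}$. It contains $i$ and has at most $2/\eta$ elements. Summing $(1+L)f=\delta_i$ over $S$ gives
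\[
\sum_{j\in S,\ l\notin S}\Phi_{jl}(f_j-f_l)\le1,
\]
and each difference is at least $\eta^2/6$. This proves \eqref{level}. The choice $\eta=r_i$ yields $r_i\le3\chi_i^{-1/2}$.

If $\beta_i>0$, take instead $\eta=\beta_i/2$. By \eqref{Geq}, $(1+\kappa_i)\beta_i\le\Phi(i,S)+\eta\kappa_i$, so that $\Phi(i,S)\ge\eta$. Hence $\chi_i^*\le9/\eta^2$. With \eqref{beta}, this gives the upper bound on $\gamma_i$.

Finally, suppose that $k=\chi_i^*$ is finite. Let $S$ be a minimizer and $\theta=\Phi(i,S)\ge1/k$. Then $1+\kappa_i\le\theta+k\le2k^2\theta$. Some $j\in S\setminus\{i\}$ satisfies $\Phi_{ij}\ge\theta/k$, and $r_j\ge1/|S|_\Phi\ge1/k$. By \eqref{Geq},
\[
G_{ij}\ge\frac{\Phi_{ij}\,r_j}{1+\kappa_i}\ge\frac1{2k^4}.
\]
Lemma \ref{lem:sub} completes the proof.
\end{proof}

\section{Proof of Theorems \ref{th:1} and \ref{th:2}}\label{sec:4}

Let $D$ be the Malliavin derivative, with values in $\fh=L^2((0,T)\times I)$. Let $B'$ be an independent copy of $B$, and $B^\theta=\theta B+\sqrt{1-\theta^2}\,B'$. We use the following standard facts \cite{NP}, valid for $F,F'\in\mathbb D^{1,2}$:
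\begin{equation}\label{covid}
\Cov(F,F')=\int_0^1\E\big(DF(B),DF'(B^\theta)\big)_\fh\dd\theta,\qquad \Var F\le\E\|DF\|_\fh^2,
\end{equation}
and the projection of $F$ on the first chaos is the Wiener integral of $\E DF$.

We also use the bound of $W_2$ by the Stein discrepancy \cite[Section 3]{LNP}, in rescaled form. Suppose that $\Var F>0$ and that a random variable $\Sigma$ satisfies $\Cov(F,\varphi(F))=\E[\Sigma\,\varphi'(F)]$ for all smooth $\varphi$ with bounded derivative. Then
\begin{equation}\label{stein}
W_2^2\big(\Law F,\ \mathcal N(\E F,\Var F)\big)\le\frac{\Var\Sigma}{\Var F}.
\end{equation}

Fix $i\in I$ and $t\in(0,T]$, and let $F=v_i(t)$. The noise is additive and $N\in\mathscr C^2$, so $u$ is a $\mathscr C^2$ function of the path $B$. Its derivative in the direction $\int_0^\cdot h$, for $h\in\fh$, solves \eqref{lin} with $\alpha=N'(v)$, $g=\sqrt2\,h$ and zero data. Hence
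\[
D_{s,j}F=\sqrt2\,H(t,s)_{ij}\,\mathbf 1_{s<t}.
\]
Both parts of Proposition \ref{prop:H} apply, thanks to Proposition \ref{prop:mom}. With $\mathsf k(s,j)=\Gamma_{t-s}(i,j)\mathbf 1_{s<t}$, estimates \eqref{H1} and \eqref{Gamma} give
\begin{equation}\label{DF}
|DF|\le C\,\mathsf k\quad\text{almost surely},\qquad
\|\mathsf k\|_\fh^2=\int_0^t(\Gamma_\sigma^2)_{ii}\dd\sigma\le C\,r_i .
\end{equation}

\subsection*{Estimate for the covariance}
We apply the Poincar\'e inequality in \eqref{covid} to $F$, and then to $(F-\E F)^2$. By \eqref{DF}, for all $t\le T$,
\begin{equation}\label{L4}
\Var v_i(t)\le C\,r_i,\qquad \E|v_i(t)-\E v_i(t)|^4\le C\,r_i^2 .
\end{equation}
Next, \eqref{covid}, \eqref{H1} and \eqref{H2} give
\[
\Big|\Cov(v_i(t),v_j(t))-2\int_0^tP_{2\sigma}(i,j)\dd\sigma\Big|\le C\int_0^t\sigma\,(\Gamma_\sigma^2)_{ij}\dd\sigma .
\]
Recall that $G^2=\int_0^\infty\rho e^{-\rho}P_\rho\dd\rho$. We have $P_\sigma Q_\sigma=\int_\sigma^{2\sigma}P_\rho\dd\rho$ and $Q_\sigma^2\le\int_0^{2\sigma}\rho P_\rho\dd\rho$, so that $\sigma\Gamma_\sigma^2\le\sigma P_{2\sigma}+CG^2$. The right-hand side above is therefore at most $C(G^2)_{ij}$.

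For $t\in[t_0,T]$ we also have $|e^{-\rho}-\mathbf 1_{\rho<2t}|\le C\rho e^{-\rho}$, whence $|G-\int_0^{2t}P_\rho\dd\rho|\le CG^2$. This proves the second estimate in \eqref{var}.

\subsection*{Lower bounds}
Let $t\ge t_0$ and $0<\tau\le t_0$. For each entry, $\|Q_\cdot(i,j)\|_{L^2(0,\tau)}\le\tau\|P_\cdot(i,j)\|_{L^2(0,\tau)}$. So \eqref{H2} implies
\[
\big\|\E H(t,t-\cdot)_{ij}-P_\cdot(i,j)\big\|_{L^2(0,\tau)}\le C\tau(1+\tau)\,\|P_\cdot(i,j)\|_{L^2(0,\tau)} .
\]
We fix $\tau$, independently of the network, so that $C\tau(1+\tau)\le1/2$.

Let $J\subset I$, and let $Y\in L^2(\Omega)$ depend only on $(B_j)_{j\in J}$. Then $Y$ is orthogonal to all Wiener integrals against the other Brownian motions. Projecting $F-Y$ on these integrals, we obtain
\[
\E|F-Y|^2\ge\sum_{j\notin J}\int_0^t(\E D_{s,j}F)^2\dd s\ge\frac12\sum_{j\notin J}\int_0^\tau P_\sigma(i,j)^2\dd\sigma .
\]
For $J=\{i\}$, the right-hand side is at least $\gamma_i/C$ by Lemma \ref{lem:sub}. For $J=\emptyset$, it equals $\frac14\int_0^{2\tau}P_\sigma(i,i)\dd\sigma$. This is at least $\frac14(1-e^{-2\tau})r_i$, because $P_\sigma(i,i)$ is nonincreasing in $\sigma$. All the lower bounds of both theorems follow.

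\subsection*{Estimate for the mean}
By Taylor's formula, \eqref{hypN}, Proposition \ref{prop:mom} and \eqref{L4}, the vector $g=\E N(v)-N(\E v)$ satisfies $|g_l|\le Cr_l$ on $[0,T]$. The pair $(y,z)=\E u-\cU$ solves \eqref{lin} with this source, with zero data, and with
\[
\alpha=\int_0^1N'(\cV+\theta y)\dd\theta\le\Lambda .
\]
By \eqref{H1} and \eqref{Gamma}, $|y|\le CGr$. The equation for $z$ then gives \eqref{bias}, for all $t\le T$.

Since $\av{(Gr)^2}\le\av{r^2}\le\av r$, estimates \eqref{bias} and \eqref{L4} give $\av{\E|v-\cV|^2}\le C\av r$ on $[0,T]$. The same bound for $w-\cW$ follows from its equation. This proves \eqref{errmac}.

\subsection*{Estimate for the profile}
Let $\E'$ denote the expectation over $B'$, and set
\[
\Sigma=\int_0^1\E'\big(DF(B),DF(B^\theta)\big)_\fh\dd\theta .
\]
By \eqref{covid}, $\Sigma$ satisfies the hypothesis of \eqref{stein}. Its derivative is
\begin{equation}\label{DSigma}
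D\Sigma=\int_0^1\E'\Big[D^2F(B)\big[DF(B^\theta),\cdot\,\big]+\theta\,D^2F(B^\theta)\big[DF(B),\cdot\,\big]\Big]\dd\theta .
\end{equation}
Differentiating \eqref{micro} twice gives, for $h\in\fh$ and $s<t$,
\[
D^2F[h,\cdot\,](s,j)=\sqrt2\int_s^t\sum_lH(t,\rho)_{il}\,N''(v_l(\rho))\,y_l(\rho)\,H(\rho,s)_{lj}\dd\rho ,
\]
where $y(\rho)=\sqrt2\int_0^\rho H(\rho,s')h(s')\dd s'$.

By \eqref{DF}, the directions $h$ that occur in \eqref{DSigma} satisfy $|h|\le C\mathsf k$. For such $h$, \eqref{H1} and \eqref{Gamma} give, for \emph{every} neuron $l$,
\[
|y_l(\rho)|\le C\int_0^\rho(\Gamma_{\rho-s'}\Gamma_{t-s'})_{li}\dd s'\le C\,G_{il}\le C\,r_i .
\]
Moreover $\|N''(v_l(\rho))\|_{L^2(\Omega)}\le C$ by Proposition \ref{prop:mom}. Since $B^\theta$ has the same law as $B$, Minkowski's inequality yields
\[
\|D_{s,j}\Sigma\|_{L^2(\Omega)}\le C\,r_i\int_s^t(\Gamma_{t-\rho}\Gamma_{\rho-s})_{ij}\dd\rho\le C\,r_i\,\mathsf k(s,j).
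\]
Therefore $\Var\Sigma\le Cr_i^2\|\mathsf k\|^2_\fh\le Cr_i^3$. For $t\ge t_0$ we know that $\Var F\ge r_i/C$, so \eqref{stein} gives \eqref{gauss}. Theorem \ref{th:1} is proved.

\subsection*{Estimate for the mesoscopic error}
It remains to prove the upper bound in \eqref{errmes}. Let $\bar f=N(\bar v)-\bar w$ and $\tilde f=\bar f-\E\bar f$. We regard $e^{-t\kappa}$ as a diagonal matrix. Splitting \eqref{meso} into mean and fluctuation gives
\[
\bar v(t)=P_tv(0)+\int_0^tP_{t-s}\,\E\bar f\dd s+\int_0^te^{-(t-s)\kappa}\big(\tilde f\dd s+\sqrt2\dd B\big).
\]
Set $E_t=P_t-e^{-t\kappa}$ and
\[
e(t)=\int_0^tE_{t-s}\big(\tilde f\dd s+\sqrt2\dd B\big).
\]
Then $\hat v=\bar v+e$ is given by the right-hand side of \eqref{duhamel} with $\bar f$ in place of $N(v)-w$.

We first bound $e$. The diagonal entries of $E_t$ satisfy
\[
0\le E_t(i,i)=\int_0^te^{-(t-s)\kappa_i}\sum_j\Phi_{ij}P_s(j,i)\dd s\le\int_0^t\kappa_i\,e^{-(t-s)\kappa_i}\varrho_i(s)\dd s .
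\]
Young's inequality and Lemma \ref{lem:sub} give $\int_0^T\sum_jE_t(i,j)^2\dd t\le2\int_0^T\varrho_i^2\le C\gamma_i$. Now $e_i(t)$ is a sum over $j$ of independent centred variables. The Marcinkiewicz--Zygmund inequality and Proposition \ref{prop:mom} thus give, for every $q\ge2$,
\[
\|e_i(t)\|_{L^q(\Omega)}^2\le C_q\int_0^t\sum_jE_s(i,j)^2\dd s\le C_q\,\gamma_i .
\]
By \eqref{hypN} and H\"older's inequality, it follows that $\E|N(\hat v_i)-N(\bar v_i)|^2\le C\gamma_i$.

The differences $y=v-\hat v$ and $z=w-\bar w$ vanish at $t=0$ and solve
\[
y'=-Ly+N(v)-N(\bar v)-z,\qquad z'=a(y+e)-bz .
\]
We have $\av{y\,Ly}\ge0$ and $y\,(N(v)-N(\hat v))\le\Lambda y^2$. Hence
\[
\frac{\mathrm d}{\mathrm dt}\av{y^2+z^2}\le C\av{y^2+z^2}+C\av{e^2+|N(\hat v)-N(\bar v)|^2}.
\]
We take expectations and apply Gronwall's lemma. Since $v-\bar v=y+e$, this proves \eqref{errmes}, and Theorem \ref{th:2}. \qed

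\section{Proof of Theorem \ref{th:3}}\label{sec:5}

We define a notion of convergence for media. We then show that the set of media is compact, that the solution depends continuously on the medium, and that networks with small weights are dense.

In any medium, $P_t=P_{t/2}^2$ is a nonnegative operator. Hence $P_t=P_1^t$, and the spectral theorem gives
\begin{equation}\label{normcont}
\|P_t-P_s\|\le\min\Big(1,\frac{|t-s|}{\min(s,t)}\Big).
\end{equation}
Each $P_t$ also preserves positivity, by \eqref{compat}, and so is a contraction of $L^\infty(m)$.

Let $\zeta=1/(1+\kappa)\in[0,1]$. An \emph{observable} is a formal expression built from $1$, $\zeta$, $v^0$, $w^0$ and the coordinates of $\pi$ by sums, products, multiplication by rational numbers, and application of $P_t$ with $t>0$ rational. The set $\cA$ of observables is countable. On a medium $\fM$, each $f\in\cA$ defines a function $f^\fM$, bounded by a constant $C_f$ that does not depend on $\fM$. We say that $\fM_k\to\fM$ if
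\[
\int f^{\fM_k}\dd m_k\longrightarrow\int f^\fM\dd m\qquad\text{for all }f\in\cA .
\]

\subsection*{Compactness}
Let $(\fM_k)$ be a sequence of media. Along a subsequence, the law of $(f^{\fM_k})_{f\in\cA}$ under $m_k$ converges weakly to a measure $m$ on the compact metrizable space $X=\prod_{f\in\cA}[-C_f,C_f]$. Let $\hat f$ be the coordinate of index $f$.

Relations such as $\widehat{fg}=\hat f\hat g$, $\hat\zeta\in[0,1]$ or $\hat\pi\in K$ define closed sets, so they hold on the support of $m$. By the Stone--Weierstrass theorem, the functions $\hat f$ are uniformly dense among continuous functions on this support. They are therefore dense in $L^2(m)$, and their squares are dense in its positive cone. The coordinates define $\kappa$, $u^0$ and $\pi$ on $X$.

For rational $t$, set $P_t\hat f=\widehat{P_tf}$. The following relations involve only integrals of continuous functions of finitely many observables, so they pass to the limit:
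\[
\int(P_tf)^2\le\int f^2,\qquad\int g\,P_tf=\int f\,P_tg,\qquad\int g^2\,P_t(f^2)\ge\int g^2f^2e^{-t\kappa}.
\]
For the last one, note that $e^{-t\kappa}$ is a continuous function of $\zeta\in[0,1]$. Linearity, the semigroup law and $P_t1=1$ pass to the limit in the same way.

Thus $P_t$ is well defined and extends to a self-adjoint contraction satisfying \eqref{compat}. As above, $P_t=P_1^t$, and this formula extends the semigroup and \eqref{compat} to all real $t>0$. We have built a medium $\fM$ with $f^\fM=\hat f$ for all $f\in\cA$, and the subsequence converges to it.

\subsection*{Continuity}
We need the following lemma, proved in Appendix \ref{app:A}.

\begin{lemma}\label{lem:local}
Let $M>0$. For $\kappa\in[0,\infty]$ and a measurable function $V$ with $|V|\le M$, equation \eqref{lim2} with $\cV=V$ has a unique solution $\tilde u^{\kappa,V}$ with bounded moments. These moments are bounded independently of $\kappa$ and $V$. For finite $\kappa,\kappa'$ and $t\le T$,
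\[
\big\|\tilde u^{\kappa,V}(t)-\tilde u^{\kappa',V'}(t)\big\|_{L^2(\Omega)}\le C_M\big(\|V-V'\|_{L^2(0,t)}+|\kappa-\kappa'|\big),\qquad
\E|\tilde u^{\kappa,V}(t)|^2\le\frac{C_M}{1+\kappa}.
\]
\end{lemma}

In particular, $\tilde u^{\kappa,V}(t)\in L^2(\Omega)$ is a uniformly continuous function of $(\zeta,V)\in[0,1]\times L^2(0,T)$ on the set $|V|\le M$, uniformly in $t$.

Let $M$ be the bound on $|\E\bar v_i|$ given by Proposition \ref{prop:mom}, and let $[V]$ be the truncation of $V$ to $[-M,M]$. Define
\[
\Theta(\zeta,w^0,V)=\E N\big([V]+\tilde v^{\kappa,[V]}\big)-W,\qquad\text{where } W'=A([V],W),\quad W(0)=w^0 .
\]
By Lemma \ref{lem:local} and \eqref{hypN}, $\Theta$ takes values in a bounded subset of $L^\infty(0,T)$. It is uniformly continuous as a map into $L^2(0,T)$. It is also Lipschitz with respect to $V$ for the norm of $L^2(0,t)$, uniformly in $t\le T$.

On any medium, the map
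\[
\mathcal TV(t)=P_tv^0+\int_0^tP_{t-s}\,\Theta(\zeta,w^0,V)(s)\dd s
\]
therefore takes uniformly bounded values and satisfies
\[
\|\mathcal TV(t)-\mathcal TV'(t)\|^2_{L^2(m)}\le C\int_0^t\|V(s)-V'(s)\|_{L^2(m)}^2\dd s .
\]
It has a unique fixed point $\cV$, and its iterates starting from $0$ converge to $\cV$ at a rate independent of the medium. For the moment we define $\mu_{t,x}$ and $f_t^\fM$ from $[\cV]$. For a network, the fixed point is $\E\bar v$, the truncation is inactive, and $\mu_{t,i}=\Law\bar u_i(t)$.

Let $E$ be a separable Banach space, and suppose that a function $F^\fM\in L^2(m;E)$ is given on every medium. We call $F$ \emph{approximable} if, for every $\eta>0$, there are finitely many $f_j\in\cA$ and $e_j\in E$ such that
\[
\Big\|F^\fM-\sum_jf_j^\fM e_j\Big\|_{L^2(m;E)}\le\eta\qquad\text{for every medium }\fM .
\]
If $E=\R$, then $\int F^\fM\dd m$ is continuous with respect to $\fM$. Approximability is preserved by the three following operations.
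\begin{enumerate}
\item \emph{Limits that are uniform in $\fM$.} This is clear.
\item \emph{Composition with a bounded uniformly continuous map $\Psi:E\to E'$.} The map $(y_j)\mapsto\Psi(\sum y_je_j)$ is a uniform limit of polynomials on the box $\prod[-C_{f_j},C_{f_j}]$. The error made by replacing $F$ with $\sum f_je_j$ is controlled by Chebyshev's inequality and the modulus of continuity of $\Psi$.
\item \emph{The map $F\mapsto\int_0^tP_{t-s}F(s)\dd s$, for $E=L^2(0,T)$,} either at a fixed $t$ or as an element of $L^2(0,T)$. This map is linear and bounded uniformly in $\fM$, so we may assume that $F=fe$. For rational $h>0$, replace $P_\sigma$ by $P_{h\lceil\sigma/h\rceil}$. The result is a finite combination of the observables $P_{jh}f$, and by \eqref{normcont} the error is $O(\sqrt h)$. The same argument applies to $P_tv^0$.
\end{enumerate}
We apply (2) to $\Theta$, extended to all real $\zeta$ and $w^0$ by truncation. By (2) and (3), the iterates of $\mathcal T$ are approximable. By (1), so is $\cV$, with values in $L^2(0,T)$. So is $\cV(t)=\mathcal T\cV(t)$, for each $t\in(0,T]$.

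If $\varphi$ is bounded and Lipschitz, then $\int\varphi(\pi(x),u)\,\mu_{t,x}(\mathrm du)$ is a bounded uniformly continuous function of $(\pi,\zeta,w^0,\cV,\cV(t))$. It is thus approximable, and we conclude that
\begin{equation}\label{continuity}
\fM\longmapsto f_t^\fM\qquad\text{and}\qquad\fM\longmapsto\int\min\big(1,(|\cV(t)|-M)_+\big)\dd m\qquad\text{are continuous.}
\end{equation}

\subsection*{Density}
We show that every medium is a limit of networks with $n\to\infty$ and $\max\Phi_{ij}\to0$. Since $\cA$ is countable, a diagonal argument allows us to proceed in three steps. On a fixed space $(X,m)$, suppose that each $P_t$ converges strongly and that $\zeta$, $u^0$ and $\pi$ converge in measure. Then every observable converges in $L^2(m)$, by induction on its length, and so the media converge.

First, for $h>0$, set
\[
\cC_h=\frac{P_h-e^{-h\kappa}}h,\qquad \kappa_h=\cC_h1=\frac{1-e^{-h\kappa}}h .
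\]
By \eqref{compat}, the bounded self-adjoint operator $\cC_h$ preserves positivity. Dyson's expansion shows that the semigroup $e^{-t(\kappa_h-\cC_h)}$ and the function $\kappa_h$ satisfy \eqref{compat}. As $h\to0$, we have $\kappa_h\to\kappa$ pointwise. Moreover $e^{-t(\kappa_h-\cC_h)}=e^{-t(1-P_h)/h}\to P_t$ strongly, by the spectral theorem. We may therefore assume that $P_t=e^{-t(\kappa-\cC)}$, where $\cC$ is bounded, self-adjoint and positivity preserving, and $\kappa=\cC1$ is bounded.

Second, let $\Pi_k$ be conditional expectations on finite partitions, converging strongly to the identity. Replace $\cC$, $\kappa$ and $u^0$ by $\Pi_k\cC\Pi_k$, $\Pi_k\kappa$ and $\Pi_ku^0$. Replace $\pi$ by a point of $K$ nearest to $\Pi_k\pi$. The generators are uniformly bounded and converge strongly, so the media converge. We may therefore assume that $u^0$ and $\pi$ are constant on the cells of a finite partition, and that $\cC$ has a symmetric kernel $\cC_{\alpha\beta}\ge0$ indexed by pairs of cells.

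Third, distribute $n$ neurons among the cells, with frequencies converging to the masses of the cells. For distinct neurons $i$ and $j$ in the cells $\alpha$ and $\beta$, set $\Phi_{ij}=\cC_{\alpha\beta}/n$. Every observable is constant on the cells, and is a continuous function of the frequencies and of $1/n$. These networks converge to the medium.

\subsection*{End of the proof}
The second functional in \eqref{continuity} vanishes on networks. By density it vanishes on all media. So the truncation is never active, and $\cV$ solves \eqref{lim1}--\eqref{lim2}. Any two solutions are fixed points of the map $\mathcal T$ built with a larger value of $M$, so they coincide. This proves (1).

Consider a sequence of networks $\fM_k$ with $n\to\infty$ and $\av\gamma\to0$. Along a subsequence it converges to a medium $\fM$. Let $\varphi$ be bounded and Lipschitz. By \eqref{errmes},
\[
\frac1n\sum_i\big(\varphi(x_i,u_i(t))-\varphi(x_i,\bar u_i(t))\big)\longrightarrow0\qquad\text{in }L^2(\Omega).
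\]
By independence, $\frac1n\sum_i\varphi(x_i,\bar u_i(t))$ has variance $O(1/n)$. Its mean is $\int\varphi\dd f^{\fM_k}_t$, which tends to $\int\varphi\dd f_t^\fM$ by \eqref{continuity}. Moreover $\av r-\av\zeta=\av\beta\to0$ by \eqref{beta}. This proves (2).

Finally, the networks given by the density step satisfy $\av\gamma\to0$, again by \eqref{beta}. This proves (3). \qed

\section{Proof of Theorem \ref{th:4}}\label{sec:6}

\subsection*{From the walk to the network}
Assume (a). Cover $\T^d$ by finitely many cubes of side $\eta$. For each cube, choose a continuous function $\varphi_l$ with values in $[0,1]$, equal to $1$ on the cube and supported in the concentric cube of side $3\eta$. If $x_i$ lies in the $l$-th cube, then $P_t(i,i)\le(P_t\varphi_l)_i$. Hence
\[
\limsup\ \frac1n\sum_iP_t(i,i)\le\max_l\|e^{t\cD}\varphi_l\|_\infty\le C_t\,\eta^d .
\]
As $\eta$ is arbitrary, dominated convergence gives $\av r\to0$. By \eqref{errmac}, it remains to compare $\cU$ with $U$.

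With $\mathcal F(v,w)=N(v)-w$, we have
\begin{align*}
\cV(t)-V(t)={}&(P_t-e^{t\cD})V(0)+\int_0^t(P_{t-s}-e^{(t-s)\cD})\,\mathcal F(U(s))\dd s\\
&+\int_0^tP_{t-s}\big(\mathcal F(\cU(s))-\mathcal F(U(s))\big)\dd s .
\end{align*}
By (a) and dominated convergence, the first line on the right tends to zero in the norm $\av{|\cdot|^2}^{1/2}$, boundedly in $t$. Both $\cU$ and $U$ are uniformly bounded, so $\mathcal F$ may be treated as a Lipschitz function. Finally $(\cW-W)'=a(\cV-V)-b(\cW-W)$. Gronwall's lemma gives (b).

\subsection*{From the network to the walk}
Assume (b). The lower bound in \eqref{var} gives $\av r\to0$. By \eqref{errmac}, we then have $\av{|\cU(t)-U(t)|^2}\to0$ for all continuous data.

Let $\varphi(x)=\cos(2\pi k\cdot x+\vartheta)$ with $k\in\mathbb Z^d$, so that $-\cD\varphi=\lambda_*\varphi$ for some $\lambda_*\ge0$. We take the data $(\eta\varphi,0)$ with $0\le\eta\le1$. For $\eta=0$, both systems have the same spatially constant solution, whose voltage we call $V^0$. For $\lambda\ge0$, let $\psi_t(\lambda)=y(t)$, where
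\[
y'=\big(N'(V^0)-\lambda\big)y-z,\qquad z'=ay-bz,\qquad (y,z)(0)=(1,0).
\]
A first application of \eqref{H1} gives $|\cV-V^0|\le C\eta$. Then $\cV-V^0-\eta\,\psi_t(L)\varphi$ is the first component of a solution of \eqref{lin} with $\alpha=N'(V^0)$, zero data and a source $O(\eta^2)$. A second application of \eqref{H1} gives
\[
\cV(t)=V^0(t)+\eta\,\psi_t(L)\varphi+O(\eta^2),
\]
uniformly over neurons and networks. Linearizing \eqref{RD} gives in the same way $V(t)=V^0(t)+\eta\,\psi_t(\lambda_*)\varphi+O(\eta^2)$.

We pass to the limit along the sequence of networks, and then let $\eta\to0$. This yields
\[
\av{|\psi_t(L)\varphi-\psi_t(\lambda_*)\varphi|^2}=\int_{[0,\infty)}|\psi_t(\lambda)-\psi_t(\lambda_*)|^2\dd\nu(\lambda)\longrightarrow0 ,
\]
where $\nu$ is the spectral measure of $L$ associated with $\varphi$. Its mass is $\av{\varphi^2}\le1$.

For $t>0$, the function $\psi_t$ extends continuously to $[0,\infty]$ with $\psi_t(\infty)=0$. Indeed, the proof of \eqref{H1} with $L$ replaced by $\lambda$ gives $|\psi_t(\lambda)|\le C(e^{-t\lambda}+\lambda^{-1})$. So every limit point of the measures $\nu$ on $[0,\infty]$ is carried by the set of $\lambda$ such that $\psi_t(\lambda)=\psi_t(\lambda_*)$ for all rational $t>0$. For finite $\lambda$ we have $\psi_t(\lambda)=1+(N'(0)-\lambda)t+o(t)$ as $t\to0$, so this set is $\{\lambda_*\}$.

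It follows that $\int|e^{-t\lambda}-e^{-t\lambda_*}|^2\dd\nu\to0$, which is (a) for $\varphi$. Trigonometric polynomials are dense in $\mathscr C^0(\T^d)$, and both semigroups contract the supremum norm. This proves (a). \qed

\section{Conclusion \& Perspectives}

On bounded time intervals, two explicit quantities decide how a network of the form \eqref{micro} can be described. The input resistance $r_i$ sets the width of the voltage distribution, the accuracy of its Gaussian profile and the error of the deterministic model. The quantity $\gamma_i$ sets the error of the mean-field model. Small groups of neurons with a bounded conductance to the rest of the network are the only obstruction to either description, and all limits are given by \eqref{lim1}--\eqref{lim2}.

Some questions remain open. Our constants depend on $T$, and we say nothing about long times. We use that the conductances are symmetric and nonnegative and that the initial data are bounded, so the signed or non-symmetric long-range kernels and the unbounded data allowed in \cite{BF} are not covered. Nonlinear junction currents would call for a substitute for $P_t$. Lastly, when $\av\gamma$ does not tend to zero, Theorems \ref{th:1} and \ref{th:2} still apply but we do not identify the limit. It should combine a medium with a sparse system of the type studied in \cite{LRW}.

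\appendix

\section{Proof of Lemma \ref{lem:local}}\label{app:A}

We may assume that $\kappa<\infty$. Any solution is centred, because $\E\tilde u$ solves a homogeneous linear equation with zero data.

\emph{Moments.} Let $\tilde u^c$ be an independent copy of $\tilde u$. The expectation term cancels in the equation for $\tilde u-\tilde u^c$. Since $N'\le\Lambda$ and $\kappa\ge0$, It\^o's formula bounds the moments of this difference in terms of $\Lambda$, $a$, $b$ and $T$ only. By Jensen's inequality, the same bounds hold for $\tilde u$.

\emph{Stability.} Let $\tilde u$ and $\tilde u'$ be solutions for the data $(N,\kappa,V)$ and $(N_*,\kappa',V')$, and let $(y,z)=\tilde u-\tilde u'$. As $\E y=0$, the expectation terms do not contribute to the energy estimate, which reads
\[
\frac{\mathrm d}{\mathrm dt}\E(y^2+z^2)\le C\,\E(y^2+z^2)+\E\big|N(V+\tilde v')-N_*(V'+\tilde v')\big|^2+|\kappa-\kappa'|^2\,\E|\tilde v'|^2 .
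\]
For $N_*=N$, the middle term is at most $C_M|V-V'|^2$, by \eqref{hypN} and the moment bounds. This gives uniqueness and the first estimate of the lemma.

\emph{Existence.} For a globally Lipschitz drift, existence is classical \cite{Sz}. Let $N_k$ be the $\mathscr C^1$ function that equals $N$ on $[-k,k]$ and is affine on each side of this interval. Then $N_k'\le\Lambda$ and $|N_k(v)|\le C(1+|v|^{p+2})$. By the two previous steps, the corresponding solutions have uniformly bounded moments and form a Cauchy sequence in $\mathscr C^0([0,T],L^2(\Omega))$. Their limit solves \eqref{lim2}.

\emph{Decay.} Since $\tilde v$ is centred and has bounded moments,
\[
\frac12\frac{\mathrm d}{\mathrm dt}\E\tilde v^2=\E\big[\tilde v\,\big(N(V+\tilde v)-N(V)-\tilde w\big)\big]-\kappa\,\E\tilde v^2+1\le C-\kappa\,\E\tilde v^2 .
\]
Hence $\E\tilde v^2\le C/(1+\kappa)$. The bound on $\tilde w$ follows from its equation. \qed

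\section{Proof of Corollary \ref{cor:perco}}\label{app:B}

We use the invariance principle of \cite{ABDH}. For i.i.d.\ weights on $\mathbb Z^d$ as in the corollary, let $Y$ be the walk that starts at $0$ and crosses each adjacent edge $e$ at rate $\omega_e$. For almost every $\omega$ such that $0$ lies in the infinite cluster $\mathscr C_\infty$, the process $Y_{\ell^2t}/\ell$ converges in law, on path space, to a Brownian motion with generator $\cD=\sigma_*\Delta$. The constant $\sigma_*>0$ is deterministic.

We couple the weights on the torus and on $\mathbb Z^d$ so that they agree on the box $[-\ell/3,\ell/3]^d$. The event $\{0\in I_\ell\}$ depends only on the edges within distance $\sqrt\ell+1$ of the origin, and its indicator converges almost surely to that of $\{0\in\mathscr C_\infty\}$. A second moment computation then shows that $\#I_\ell/\ell^d\to\mathbb P(0\in\mathscr C_\infty)>0$ in probability.

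The walk of the network coincides with $Y_{\ell^2t}/\ell$ until it leaves $(-1/4,1/4)^d$. Let $\varphi\in\mathscr C^0(\T^d)$ with $|\varphi|\le1$, and let $\tau>0$. Weak convergence is uniform over the translates of $\varphi$, since they are equicontinuous. The Brownian motion leaves the box before time $\tau$ with probability at most $C_*e^{-c_*/\tau}$, for some $C_*,c_*>0$. By translation invariance and dominated convergence,
\[
\limsup_{\ell\to\infty}\ \E_\omega\Big[\ell^{-d}\sum_{i\in I_\ell}\big|P_\tau\varphi-e^{\tau\cD}\varphi\big|_i\Big]\le2C_*e^{-c_*/\tau}.
\]
Now let $t=k\tau$ and write
\[
P_t\varphi-e^{t\cD}\varphi=\sum_{j=0}^{k-1}P_{(k-1-j)\tau}\,\big(P_\tau-e^{\tau\cD}\big)\,e^{j\tau\cD}\varphi .
\]
As $P_s$ is a contraction of $\ell^1(I_\ell)$, the corresponding upper limit at time $t$ is at most $2C_*ke^{-c_*k/t}$. Letting $k\to\infty$ shows that it vanishes. The functions involved are bounded, so the convergence in (a) holds in probability for each $\varphi$ and $t$.

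Realize all the tori on one probability space. Every subsequence has a further subsequence along which (a) holds almost surely for all rational $t$ and for a countable dense set of functions $\varphi$. By \eqref{normcont} and the contraction property, it then holds for all $t$ and $\varphi$. Theorem \ref{th:4} gives (b) along that subsequence, which proves the convergence in probability. \qed

\begin{thebibliography}{99}

\bibitem{ABDH} S. Andres, M. T. Barlow, J.-D. Deuschel and B. M. Hambly, Invariance principle for the random conductance model, \emph{Probab. Theory Related Fields} 156 (2013), 535--580.

\bibitem{BS} \'A. Backhausz and B. Szegedy, Action convergence of operators and graphs, \emph{Canad. J. Math.} 74 (2022), 72--121.

\bibitem{BFFT} J. Baladron, D. Fasoli, O. Faugeras and J. Touboul, Mean-field description and propagation of chaos in networks of Hodgkin-Huxley and FitzHugh-Nagumo neurons, \emph{J. Math. Neurosci.} 2 (2012), Art. 10.

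\bibitem{Bl} A. Blaustein, Large coupling in a FitzHugh-Nagumo neural network: quantitative and strong convergence results, arXiv:2203.14558.

\bibitem{BB} A. Blaustein and E. Bouin, Concentration profiles in FitzHugh-Nagumo neural networks: a Hopf-Cole approach, arXiv:2207.11010.

\bibitem{BF} A. Blaustein and F. Filbet, Concentration phenomena in FitzHugh-Nagumo's equations: a mesoscopic approach, arXiv:2201.02363.

\bibitem{CC} C. Canuto and A. Cattani, The derivation of continuum limits of neuronal networks with gap-junction couplings, arXiv:1307.2730.

\bibitem{Ch} S. Chatterjee, Fluctuations of eigenvalues and second order Poincar\'e inequalities, \emph{Probab. Theory Related Fields} 143 (2009), 1--40.

\bibitem{Cr1} J. Crevat, Mean-field limit of a spatially-extended FitzHugh-Nagumo neural network, \emph{Kinet. Relat. Models} 12 (2019), 1329--1358.

\bibitem{Cr2} J. Crevat, Asymptotic limit of a spatially-extended mean-field FitzHugh-Nagumo model, arXiv:1906.08073.

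\bibitem{CFF} J. Crevat, G. Faye and F. Filbet, Rigorous derivation of the nonlocal reaction-diffusion FitzHugh-Nagumo system, arXiv:1804.01263.

\bibitem{Fa} A. Faggionato, Random walks and exclusion processes among random conductances on random infinite clusters: homogenization and hydrodynamic limit, arXiv:0704.3020.

\bibitem{JPS} P.-E. Jabin, D. Poyato and J. Soler, Mean-field limit of non-exchangeable systems, arXiv:2112.15406.

\bibitem{KS} K. Kuwae and T. Shioya, Convergence of spectral structures: a functional analytic theory and its applications to spectral geometry, \emph{Comm. Anal. Geom.} 11 (2003), 599--673.

\bibitem{LRW} D. Lacker, K. Ramanan and R. Wu, Local weak convergence for sparse networks of interacting processes, \emph{Ann. Appl. Probab.} 33 (2023).

\bibitem{LYZ} D. Lacker, L. C. Yeung and F. Zhou, Quantitative propagation of chaos for non-exchangeable diffusions via first-passage percolation, arXiv:2409.08882.

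\bibitem{LNP} M. Ledoux, I. Nourdin and G. Peccati, Stein's method, logarithmic Sobolev and transport inequalities, \emph{Geom. Funct. Anal.} 25 (2015), 256--306.

\bibitem{Me} G. S. Medvedev, Electrical coupling promotes fidelity of responses in the networks of model neurons, \emph{Neural Comput.} 21 (2009), 3057--3078.

\bibitem{MZ} G. S. Medvedev and S. Zhuravytska, The geometry of spontaneous spiking in neuronal networks, arXiv:1105.2801.

\bibitem{Mo} U. Mosco, Composite media and asymptotic Dirichlet forms, \emph{J. Funct. Anal.} 123 (1994), 368--421.

\bibitem{NP} I. Nourdin and G. Peccati, \emph{Normal Approximations with Malliavin Calculus}, Cambridge University Press, 2012.

\bibitem{QT} C. Qui\~ninao and J. Touboul, Clamping and synchronization in the strongly coupled FitzHugh-Nagumo model, \emph{SIAM J. Appl. Dyn. Syst.} 19 (2020), 788--827.

\bibitem{RSS} F. Redig, E. Saada and F. Sau, Symmetric simple exclusion process in dynamic environment: hydrodynamics, arXiv:1811.01366.

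\bibitem{Sz} A.-S. Sznitman, Topics in propagation of chaos, \emph{Lecture Notes in Math.} 1464, Springer, 1991, 165--251.

\bibitem{TSP} N. Tabareau, J.-J. Slotine and Q.-C. Pham, How synchronization protects from noise, \emph{PLoS Comput. Biol.} 6 (2010), e1000637.

\end{thebibliography}

\end{document}
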